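\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\To}{\longrightarrow}

\title{Invariance of plurigenera without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\pi:\XX\To\Delta$ be a proper holomorphic submersion onto the unit disc, with connected fibers of dimension $n\geq 3$. Suppose that the central fiber $X=\XX_0$ is of general type. Then $X$ is Moishezon, but it need not be projective or K\"ahler, and we assume nothing about the other fibers. Let $\Yb$ be the canonical model of $X$. Let $B\subset X$ be the complement of the largest open set on which $X\dashrightarrow\Yb$ is an open embedding.

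Call an effective $1$-cycle \emph{rational} if all its components are rational curves. In place of a polarization we use the following condition.

\begin{description}
\item[(R)] In the space of rational cycles of $X$, every connected component containing a cycle supported in $B$ is compact.
\end{description}

It holds, for example, when the rational curves of $X$ all lie in one projective subspace. Our main result is the following.

\begin{thm}\label{th1}
Assume \textup{(R)} and one of the following conditions:
\begin{description}
\item[(i)] $n=3$;
\item[(ii)] $\Yb$ has at most isolated singularities;
\item[(iii)] some non-empty system $|mK_X|$, $m\geq1$, has no fixed component;
\item[(iv)] all connected components of the space of $1$-cycles of $X$ are compact (this implies \textup{(R)}).
\end{description}
Then every fiber $\XX_t$ is of general type. For every $m\geq 1$ the plurigenus $P_m(\XX_t)$ is independent of $t$, and the map
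$$H^0(\XX,mK_{\XX})\To H^0(\XX_0,mK_{\XX_0})$$
is onto.
\end{thm}

For projective families, invariance of plurigenera is due to Siu \cite{S98,S02}, with twisted versions by P\u{a}un \cite{P07} and Claudon \cite{Cl07}. The K\"ahler case was settled recently \cite{LPWZ,HL}. The closest earlier results are those of Rao and Tsai \cite{RT}, who assume all fibers Moishezon, and of Koll\'ar \cite{K21}, who assumes the central fiber projective and of general type. Koll\'ar expects that projectivity can be dropped (\cite[Comments 1.3]{K21}, see also \cite{K22}). The difficulty is that a small deformation of a Moishezon manifold need not be Moishezon.

Theorem \ref{th1} is a partial answer: we do not prove Koll\'ar's conjecture in full. For smooth threefolds it reduces the conjecture to the case of a non-compact connected family of rational cycles.

\vspace{1\baselineskip}

The arguments of \cite{S02,P07,Cl07} start from an ample line bundle on $\XX$, and that of \cite{K21} from the extremal contractions of $X$. Neither is available here. We construct instead the charts of a deformed minimal model from holomorphic discs, in three steps.

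\begin{description}
\item[(1)] A chart of the minimal model is swept out by discs. We close them up into rational curves in an auxiliary manifold, where the general ones deform with $t$.
\item[(2)] As $t\to0$, other families of discs could appear in the limit. But every zero of a pluricanonical form on a disc lowers the dimension of its family. The limit has pure dimension, so this rules out new families. Condition (R) provides the properness needed here.
\item[(3)] The minimal model therefore deforms over the complement of a subset of codimension three in $\Yb$. We obtain enough divisors or curves on $\XX_t$ to show that it is Moishezon.
\end{description}

Continuing families of discs through a cycle space is a method of Ivashkovich \cite{I04}. Condition (iv) is his \emph{bounded cycle geometry}, and (R) is a weak form of his bounded rational cycle geometry. The count in (2) is the Riemann--Roch count familiar from Mori's work. It is also analogous to the description of discrepancies by codimensions in arc spaces \cite{ELM}.

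\section{Preliminaries}

We use the Barlet space of compact cycles \cite{Ba} and Bishop's compactness theorem. A limit of rational cycles is rational, by Gromov's theorem. We also use two standard facts.
\begin{itemize}
\item Let $F$ be a compact connected component of a fiber of a holomorphic map $g$. Then $F$ has arbitrarily small neighborhoods which meet that fiber only in $F$ and which $g$ maps properly to an open subset of the target.
\item If $M$ is Cohen--Macaulay and $S\subset M$ is analytic of codimension at least $3$, then $H^1(M,L)=H^1(M\setminus S,L)$ for every line bundle $L$ \cite{Sc}.
\end{itemize}

The end of the proof relies on the next three results.

\begin{thm}[Rao--Tsai \cite{RT}]\label{thRT}
In a smooth proper family of Moishezon manifolds over a disc, all plurigenera are constant.
\end{thm}

\begin{thm}[Fischer--Forster \cite{FF}]\label{thFF}
A connected compact complex manifold has only finitely many irreducible hypersurfaces which dominate the base of its algebraic reduction.
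\end{thm}

\begin{thm}[Campana \cite{Ca}]\label{thCa}
Let $M$ be a connected compact complex manifold. Suppose that two general points of $M$ lie on a member of a fixed compact irreducible family of $1$-cycles whose general member is irreducible. Then $M$ is Moishezon.
\end{thm}

Indeed, by \cite{Ca} the members through a general point form a Moishezon space. The family of curves over this space has a section, so it is Moishezon, and it dominates $M$.

\begin{lem}\label{l1}
Let $\beta$ and $v$ be rational cycles. If $\beta$ and $\beta+v$ lie in the same compact connected component of the space of rational cycles, then $v=0$.
\end{lem}

\noindent\textbf{Proof.} Adding $jv$ is continuous. By induction all the cycles $\beta+jv$ lie in that component, so their areas are bounded. $\square$

\vspace{1\baselineskip}

We now fix the notation. By \cite{BCHM}, $X$ is bimeromorphic to a projective terminal minimal model $Y$. There is a crepant morphism $\varphi:Y\To\Yb$, which is an isomorphism over the smooth locus of $\Yb$.

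Let $U\subset Y_{\rm reg}$ be the largest open set on which $Y\dashrightarrow X$ is an open embedding. We view $U$ also as a subset of $X$, and we put $W=Y\setminus U$. Blowing up smooth centers outside $U$, we obtain a common resolution
$$X\stackrel{p}{\longleftarrow}\Yt\stackrel{\mu}{\To}Y$$
in which the complement of $U$ is a divisor with simple normal crossings.

For $m$ large and divisible, the fixed components of $|mK_{\Yt}|$ are exactly the $\mu$-exceptional divisors. Every $p$-exceptional divisor is fixed, so $W$ has codimension at least $2$. Moreover:
\begin{equation}\label{fixed}
\textrm{every pluricanonical form of $X$ vanishes on each divisor in $X\setminus U$.}
\end{equation}

By generic smoothness there is a closed algebraic set $S\subset{\rm Sing}\,\Yb$, of codimension at least $3$ in $\Yb$, with two properties. First, $Y^\circ=Y\setminus\varphi^{-1}(S)$ is smooth. Second, every $\bar y\in{\rm Sing}\,\Yb\setminus S$ has a neighborhood $\overline V$ containing a transversal surface through $\bar y$ such that:
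\begin{description}
\item[(T)] its preimages $\Sigma\subset Y$ and $\widetilde\Sigma\subset\Yt$ are smooth surfaces, and $\Sigma\cap W$ is finite. Each exceptional curve $f_i$ of $\widetilde\Sigma\To\Sigma$ is cut out by a divisor $F_i$ of $(\varphi\mu)^{-1}(\overline V)$ which is disjoint from $U$.
\end{description}
In cases (i) and (ii) of theorem \ref{th1}, the set $S$ is finite.

\section{Proof of the theorem}

Most of the work lies in the following local statement.

\begin{prop}\label{p1}
Assume \textup{(R)} and let $y\in Y^\circ$. After shrinking $\Delta$, there are a neighborhood $V$ of $y$ and a meromorphic map over $\Delta$
$$\Psi:V\times\Delta\dashrightarrow\XX$$
which is holomorphic near $(V\setminus W)\times\{0\}$ and restricts on this set to the inclusion $U\subset X$.
\end{prop}

\noindent\textbf{\large Proof of proposition \ref{p1}.}\\
We may assume $y\in W$. Fix $m$ with $mK_{\Yb}$ very ample, and a section $s$ of $mK_{\Yb}$ which does not vanish at $\bar y=\varphi(y)$. Areas are measured with a fixed hermitian metric on $\XX$, and $D$ is the unit disc with coordinate $\zeta$.

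\vspace{1\baselineskip}

\noindent\textbf{Step 1: the initial disc.}
Choose rational functions $w=(w_1,w')=(w_1,\dots,w_n)$ on $Y$ which are coordinates centered at $y$. The rational curves of $Y$ lie in a countable union of proper subvarieties. After a very general linear change and a dilation, we may therefore assume that:
\begin{itemize}
\item $w$ identifies a neighborhood $V_0$ of $y$ with $\{|w_i|<4\}$, and $s$ has no zero on $V_0$;
\item if $\bar y$ is singular, then $\varphi(V_0)\subset\overline V$;
\item the plane $\{w_3=\dots=w_n=0\}$ meets $W$ only at $0$;
\item the punctured axis $\{w'=0,\ w_1\neq0\}$ avoids the exceptional locus of $\varphi$, and only countably many of its points lie on rational curves of $X$.
\end{itemize}

For $\delta\neq0$ the disc $\gamma_\delta(\zeta)=(\zeta,\delta,0,\dots,0)$ lies in $U$. Resolve the meromorphic map from the plane to $\Yt$. This shows that, as $\delta\to0$, the graph of $\gamma_\delta$ in $D\times\Yt$ tends to the graph of the lift of $\gamma_0$ plus $\{0\}\times T_0$, where $T_0$ is a rational cycle in $\mu^{-1}(y)$.

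The cycle $\beta=p_*T_0$ is supported in $B$. Its connected component $\mathcal R$ in the space of rational cycles is compact by (R). Choose $A_0$ larger than the area of $\gamma_0(D)\subset X$ plus the maximal area of a member of $\mathcal R$.

The fields $\partial/\partial w_i$ are meromorphic on $X$. Their poles are bounded by an effective divisor $P$ disjoint from $V_0\setminus W$. For small $\rho>0$ the set
$$A=\{1/4\leq|w_1|\leq3,\ |w'|\leq\rho\}$$
is compact in $V_0\setminus W$. Give $\OO(P)$ a metric in which the canonical section has norm one near $A$. By the Poincar\'e--Lelong formula there is an integer $N$ such that
\begin{equation}\label{bound}
\deg\sigma^*P<N
\end{equation}
for every disc $\sigma:\overline D\To X$ with boundary in $A$ and area at most $A_0$.

\vspace{1\baselineskip}

\noindent\textbf{Step 2: closing up the discs.}
The set $A$ lies in a Stein open subset of $U$, which has a Stein neighborhood in $\XX$ \cite{S76}. So the $w_i$ extend, and $(w,t)$ are coordinates on $\XX$ near $A$. We shrink $\Delta$ accordingly.

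Let $2^N\varepsilon<\min(\rho,1/4)$. Consider the open set
$$\GG_+=\{(\zeta,u,t)\ :\ 1/2<|\zeta|\leq\infty,\ |u|<\varepsilon|\zeta|^N\}$$
in the product of $\Delta$ with the total space of $\OO_{\PP^1}(N\cdot\infty)^{\oplus n}$. Its part over $\{|\zeta|<2\}$ embeds in $\CC\times\XX$ by
$$w=(\zeta,0,\dots,0)+u.$$
Let $\GG_-\subset\CC\times\XX$ be the union of this image and of $\{|\zeta|<3/4\}\times\XX$. Glue $\GG_+$ and $\GG_-$ along their common part.

The result $\GG$ is Hausdorff, since $|\zeta|$ separates $\GG_+\setminus\GG_-$ from $\GG_-\setminus\GG_+$. It is a manifold, smooth over $\PP^1\times\Delta$. The fiber over $(\zeta,t)$ is $\XX_t$ if $|\zeta|<3/4$, and a ball otherwise.

A compact cycle of degree one over $\PP^1$ in $\GG_t$ is the sum of a section $\sigma$ and a vertical part lying over $\{|\zeta|<3/4\}$. For $|\zeta|>3/4$ the section is given by
$$u(\zeta)=a(\zeta)+\sum_{j\geq1}b_j\zeta^{-j},$$
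where $a$ is a vector of polynomials of degree at most $N$. Thus $a\in\CC^d$, with $d=n(N+1)$.

Suppose that $a$ is small and that the closed disc $\zeta\mapsto(\zeta,0,\dots,0)+a(\zeta)$ avoids $W$. It defines a section $c_a$ of $\GG_0$, with normal bundle $\OO(N)^{\oplus n}$ in $\GG_0$. Hence the cycle space of $\GG$ is smooth at $c_a$, with local coordinates $(t,a)$. Write $c_\delta$ for the section defined by $\gamma_\delta$. As $\delta\to0$ it tends to $\sigma_0+\{0\}\times\beta$, where $\sigma_0$ is the section defined by $\gamma_0$.

Let $Z$ be the normalization of the irreducible component of the cycle space which contains the $c_\delta$, and let $z_0\in Z$ be their limit. We have $\dim Z=d+1$. Every member of $Z$ is a limit of sections, so it is connected and rational. The functions $t$, $a$ and $b_j$ are continuous on $Z$ and holomorphic on the locus of sections. They are therefore holomorphic.

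\vspace{1\baselineskip}

\noindent\textbf{Step 3: properness.}
Let $F$ be the connected component of $z_0$ in the analytic set
$$\{t=0,\ a=0,\ b_j=0\textrm{ for all }j\}\subset Z.$$
Its members are of the form $\sigma_0+v$, with $v$ vertical and rational. Each connected component of $v$ meets $\sigma_0$. So the maximum of $|\zeta|$ on $v$ takes only countably many values, by Step 1. It is continuous on $F$ and vanishes at $z_0$, so it is identically zero. (If $\beta=0$, then $v=0$ throughout.)

Each $z\in F$ thus corresponds to a cycle $\sigma_0+\{0\}\times\beta_z$ with $\beta_z\in\mathcal R$. It follows that $F$ is compact.

Finitely many equations define $F$ in a neighborhood of $F$. So for large $k$, the map $g=(t,a,b_1,\dots,b_k)$ is proper on a small connected neighborhood $Z'$ of $F$, and $Z'\cap g^{-1}(0)=F$. We take $Z'$ so small that its members have area at most $A_0$ over $D$.

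Let $Z'\To Z''$ be the Stein factorization of $g$. The space $Z''$ is normal and irreducible. It has dimension $d+1$, because $(t,a)$ is a local isomorphism at $c_\delta$. All the $b_j$ descend to $Z''$, and
\begin{equation}\label{pure}
Z''_0=\{t=0\}\subset Z''\textrm{ has pure dimension }d.
\end{equation}

\vspace{1\baselineskip}

\noindent\textbf{Step 4: the dimension count.}
Let $\sigma$ be the section contained in a member of $Z'_0=Z'\cap\{t=0\}$, and let $E$ be its normal bundle in $\GG_0$.

We claim that $E$ is ample. Let $\eta$ be a section of $E^*$. Then $\eta(\partial/\partial w_i)$ is a rational function of $\zeta$ which vanishes to order $N$ at infinity. By (\ref{bound}) it has fewer than $N$ poles, so it is zero. Thus $H^0(E^*)=0$, which proves the claim.

Let $e\geq0$ be the number of zeros of $s\in H^0(X,mK_X)$ along $\sigma_{|D}$. On $V_0$ we have $s=h\,(dw_1\wedge\dots\wedge dw_n)^m$ with $h$ a unit. The function $h\circ\sigma$ has winding number zero on $\partial D$, since $V_0$ is simply connected. So the divisor of $dw_1\wedge\dots\wedge dw_n$ along $\sigma$ has degree $e/m$ on $D$. This form has a pole of order $nN$ at infinity. Hence $\deg E=nN-e/m$, and the space of sections of $\GG_0$ is smooth at $\sigma$, of dimension
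\begin{equation}\label{count}
h^0(E)=d-\frac em.
\end{equation}

Call $\sigma$ \emph{good} if $\sigma(\overline D)\subset U\setminus\{s=0\}$. Sections with $e>0$ depend on fewer than $d$ parameters, by (\ref{count}). A section with $e=0$ which is not good meets $X\setminus(U\cup\{s=0\})$. This set has codimension at least $2$ by (\ref{fixed}). Since $E$ is globally generated, these sections also depend on fewer than $d$ parameters.

The image under $g$ of the members of $Z'_0$ whose section is not good therefore has zero Hausdorff measure in dimension $2d$. The map $g$ is finite on $Z''$. By (\ref{pure}), the members with a good section have dense image in $Z''_0$.

\vspace{1\baselineskip}

\noindent\textbf{Step 5: good sections are polynomial.}
We show that, if $Z'$ is small enough, every good section maps $\overline D$ into $V_0$. Consider a sequence of members of $Z'_0$ with good sections $\sigma_\nu$, converging to a point $z\in F$.

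The variety $\Yb\setminus\{s=0\}$ is affine, and $\sigma_\nu\to\gamma_0$ near $\partial D$. By the maximum principle, $\varphi\sigma_\nu\to\varphi\gamma_0$ uniformly on $\overline D$. There are two cases.

\vspace{0.5\baselineskip}

\noindent\textbf{Case 1: $\bar y$ is smooth.}
We may take $V_0$ in the locus where $\varphi$ is an isomorphism. Then $\sigma_\nu(\overline D)\subset V_0$ for large $\nu$.

\vspace{0.5\baselineskip}

\noindent\textbf{Case 2: $\bar y$ is singular.}
We first bound the areas of the discs $\sigma_\nu$ in $\Yt$. A hermitian form on $\Yt$ is obtained by adding the curvature of a suitable $p$-exceptional divisor to a large multiple of the pulled back metric. The discs avoid this divisor. So the integral of the curvature is a boundary term, which is bounded.

After passing to a subsequence, the graphs in $D\times\Yt$ converge to the graph of the lift of $\gamma_0$ plus a vertical cycle contracted by $\varphi\mu$. By the choice of the axis, this cycle is $\{0\}\times T$, with $T\subset\widetilde\Sigma$ lying over $\bar y$.

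The discs $\sigma_\nu$ and $\gamma_\delta$ avoid the divisors $F_i$ of (T). Passing to the limit gives $f_i\cdot(T-T_0)=0$ on $\widetilde\Sigma$ for all $i$. Since $\mu_*T_0=0$, it follows that
$$T=T_0+\mu^*C,\qquad C=\mu_*T\geq0,$$
where the pull-back is taken under $\widetilde\Sigma\To\Sigma$. Pushing forward to $X$, we get
$$\beta_z\geq p_*T=\beta+p_*\mu^*C.$$
Both $\beta_z$ and $\beta$ lie in $\mathcal R$, so $p_*\mu^*C=0$ by lemma \ref{l1}. Every curve of $\Sigma$ meets $U$, hence $C=0$. The graphs of the $\sigma_\nu$ in $D\times Y$ thus converge to the graph of $\gamma_0$. Again $\sigma_\nu(\overline D)\subset V_0$ for large $\nu$.

\vspace{0.5\baselineskip}

If $\sigma(\overline D)\subset V_0$, then $u$ extends holomorphically to $D$, so all the $b_j$ vanish. With the density obtained in Step 4, this gives
\begin{equation}\label{moments}
b_j=0\textrm{ on }Z'_0\quad\textrm{for all }j\geq1.
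\end{equation}

\vspace{1\baselineskip}

\noindent\textbf{Step 6: the chart.}
By (\ref{moments}), the map $(t,a):Z''\To\CC^{d+1}$ has a single point over $0$. After shrinking, it is finite onto a polydisc $O$.

We compute its degree. By (\ref{moments}), a member of $Z'$ with the same $(t,a)$ as $c_\delta$ is of the form $c_\delta+v$, with $v$ vertical. Suppose that $v\neq0$ along a sequence $\delta\to0$. The areas of compact curves are bounded below. So a limit point $z\in F$ satisfies $\beta_z\geq\beta$ and $\beta_z\neq\beta$, against lemma \ref{l1}.

For small $\delta\neq0$, the fiber is therefore the single point $c_\delta$, at which $(t,a)$ is a local isomorphism. The degree is one, and $Z''\simeq O$. In other words, $Z'\To O$ is a proper modification.

Let $O^*$ be the set of points $(0,a)\in O$ whose disc avoids $W$. For $O$ small it is the complement of a proper analytic subset of $O\cap\{t=0\}$, so it is connected. The condition $c_a\in Z'$ is open on $O^*$, and closed by properness. It holds for $c_\delta$, hence on all of $O^*$. As $c_a$ is isolated in its connected fiber, $Z'\To O$ is an isomorphism near $O^*$.

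The universal cycle now defines a meromorphic map $D\times O\dashrightarrow\XX$. It is holomorphic for $|\zeta|>3/4$, because $u(\zeta)$ descends to $O$. It is also holomorphic near $D\times O^*$. Restrict it to the constant polynomials $a=(0,w')$, and put $w_1=\zeta$. We obtain
$$\Psi:V\times\Delta\dashrightarrow\XX,\qquad V=\{|w_1|<1,\ |w'|\textrm{ small}\}.$$
On the part of $\{t=0\}$ lying in the two sets just described, $\Psi$ is the inclusion.

It remains to see that $\Psi$ is holomorphic near all of $(V\setminus W)\times\{0\}$. Fix $w'$. The set $(D\times\{w'\})\setminus W$ is connected. Its points near which $\Psi$ is holomorphic form a non-empty open subset. Let $(\zeta_0,w')$ be a limit point of this subset, and let $(\zeta_1,w')$ be a nearby point of it.

Choose a very small disc $D'$ centered at $w'$ with $\partial D'\subset O^*$, and a small disc $D''$ containing $\zeta_0$ and $\zeta_1$. The map $\Psi$ is holomorphic near
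$$\big((\overline{D''}\times\partial D')\cup(\{\zeta_1\}\times\overline{D'})\big)\times\{0\},$$
with values in one coordinate ball of $\XX$. By Hartogs' theorem it is holomorphic near $(\zeta_0,w',0)$. The subset is thus closed, and the proposition follows. $\square$

\vspace{1\baselineskip}

We now glue these charts. Fix $m$ such that $mK_{\Yb}$ is very ample and $H^1(\Yb,mK_{\Yb})=0$.

\begin{prop}\label{p2}
Assume \textup{(R)}. There are a submersion $\YY\To\Delta$ with central fiber $Y^\circ$, and a meromorphic map $\Psi:\YY\dashrightarrow\XX$ over $\Delta$. This map is a local isomorphism near $U$ and the identity on $U$. Every section of $mK_Y$ extends to the formal completion of $\YY$ along $Y^\circ$.
\end{prop}

\noindent\textbf{\large Proof of proposition \ref{p2}.}\\
Cover $Y^\circ$ by charts $(V_i,\Psi_i)$ as in proposition \ref{p1}. The map $\Psi_j^{-1}\Psi_i$ is holomorphic near $((V_i\cap V_j)\setminus W)\times\{0\}$. It commutes with $t$ and is the identity for $t=0$. Since $W$ has codimension at least $2$, Hartogs' theorem extends it to a neighborhood of $(V_i\cap V_j)\times\{0\}$.

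These germs satisfy the cocycle condition. They define a germ of manifold along $Y^\circ$, and we let $\YY$ be a Hausdorff representative. The $\Psi_i$ glue by the identity theorem.

The obstruction to extending a section from one order in $t$ to the next lies in $H^1(Y^\circ,mK_Y)$. The variety $\Yb$ has rational singularities, so it is Cohen--Macaulay and $R^1\varphi_*\OO_Y=0$. Therefore
$$H^1(Y^\circ,mK_Y)=H^1(\Yb\setminus S,mK_{\Yb})=H^1(\Yb,mK_{\Yb})=0.\qquad\square$$

\vspace{0.5\baselineskip}

\noindent\textbf{\large Proof of theorem \ref{th1}.}\\
It is enough to show that $\XX_t$ is Moishezon for all small $t$. Indeed, theorem \ref{thRT} then makes all plurigenera constant near $0$. The set $\{t:P_k(\XX_t)\geq P_k(X)\}$ is analytic, so it is the whole disc for every $k$. All fibers are then of general type, and theorem \ref{thRT} applies on $\Delta$. Surjectivity follows from Grauert's theorem and Cartan's theorem B.

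Let $\Gamma\subset Y$ be the intersection of $j<n$ general members of $|mK_Y|$, and suppose that $\Gamma\subset Y^\circ$. It is a connected compact manifold. Extend a basis of $H^0(Y,mK_Y)$ formally by proposition \ref{p2}. Perturb the $j$ equations by linear combinations of this basis, with coefficients $v$. This gives a flat formal family of compact subspaces of $\YY$ over $\CC[[v,t]]$.

Apply Artin's approximation theorem \cite{Ar} to the relative Douady space. We obtain a convergent family
$$\Gamma_{v,t}\subset\YY_t$$
which agrees with the formal one to first order at the origin.

\vspace{1\baselineskip}

\noindent\textbf{Cases (i) and (ii).}
The set $S$ is finite, so we may take $j=1$. Let $x\in\Gamma\cap U$ be general. The sections of $mK_Y$ generate $1$-jets at $x$. Hence the map sending a point of $\Gamma_{v,t}$ to its tangent hyperplane is a submersion to the relative projective cotangent bundle, near $x$ and $(v,t)=0$.

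For small $t$, the images $\Psi(\Gamma_{v,t})$ are compact irreducible hypersurfaces of $\XX_t$. Their tangent hyperplanes fill an open subset of the projective cotangent bundle of $\XX_t$.

If the algebraic reduction of $\XX_t$ had fibers of positive dimension, infinitely many of these hypersurfaces would be transversal to a general fiber at some point. They would dominate the base, which contradicts theorem \ref{thFF}. So $\XX_t$ is Moishezon.

\vspace{1\baselineskip}

\noindent\textbf{Case (iii).}
By (\ref{fixed}), $X\setminus U$ has codimension at least $2$. The formal sections of proposition \ref{p2}, restricted to $U$, extend by Hartogs' theorem to the formal completion of $\XX$ along $X$.

By the theorem on formal functions, every section of $mK_X$ extends to a neighborhood of $X$. For small $t$ the extended sections define a map of rank $n$ on $\XX_t$. So $\XX_t$ is Moishezon.

\vspace{1\baselineskip}

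\noindent\textbf{Case (iv).}
Take $j=n-1$. The curve $\Gamma$ lies in $U$, so we may regard the $\Gamma_{v,t}$ as curves in $\XX_t$. The sections of $mK_Y$ separate two general points of $\Gamma$, so the two-point evaluation map is a submersion there. For small $t$, these curves therefore join an open set of pairs of points of $\XX_t$.

The connected component of $\Gamma$ in the cycle space of $X$ is compact. It has a neighborhood in the relative cycle space which is proper over a smaller disc. For fixed small $t$, the curves $\Gamma_{v,t}$ with $v$ small thus belong to a compact irreducible family. By theorem \ref{thCa}, $\XX_t$ is Moishezon. $\square$

\section{Further consequences}

Conditions (i)--(iv) were used only to pass from formal sections to actual ones. Without them, proposition \ref{p2} still gives the following statement in every dimension.

\begin{thm}\label{th2}
Let $\XX\To\Delta$ be a smooth proper family whose central fiber $X$ is of general type and satisfies \textup{(R)}. For $m$ large and divisible, every section of $mK_X$ extends to the formal completion of $\XX$ along $X\setminus B$.
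\end{thm}

The base of the family can also be any reduced space.

\begin{thm}\label{th3}
Let $\XX\To T$ be a smooth proper family over a reduced complex space. Suppose that the fiber over $0\in T$ is of general type and satisfies the hypotheses of theorem \ref{th1}. Then all fibers near $0$ are of general type and have the same plurigenera.
\end{thm}

\noindent\textbf{Proof.} Choose $m$ such that $|mK_{\XX_0}|$ is birational. Near $0$, the locus where $P_m=P_m(\XX_0)$ is analytic. By theorem \ref{th1} it contains every curve germ through $0$, so it is a neighborhood of $0$.

By Grauert's theorem the $m$-canonical forms extend, and the nearby fibers are of general type. Any nearby point is joined to $0$ by a chain of holomorphic discs, along which theorem \ref{thRT} applies. $\square$

\section{Comparison with the projective case}

If $X$ is projective, then (iv) holds, because area is constant in connected families of cycles. For a smooth central fiber, theorem \ref{th1} thus contains the invariance statement of \cite{K21}. That proof deforms each step of a minimal model program. Ours passes from $X$ to $Y$ at once and uses no contraction of $X$.

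The hypotheses can hold when $X$ has no non-constant morphism to a projective variety. Let $Y\subset\PP^5$ be a general hypersurface of degree $7$ containing a line. The line has normal bundle $\OO(-1)^{\oplus3}$. Blow it up, and contract the exceptional divisor $\PP^1\times\PP^2$ onto $\PP^2$.

The resulting manifold $X$ has $b_2=1$. Its canonical class is big, and it is negative on the lines of $B=\PP^2$. So $X$ has no such morphism. The normal bundle of $B$ is negative, so every compact curve near $B$ lies in $B$. Hence (R) and (ii) hold. In this simple example one could also deform the flip directly.

\begin{rem}
Condition \textup{(R)} is not automatic. Hironaka's construction of non-projective threefolds can be performed on a threefold of general type. It produces rational cycles $\beta$ and $\beta+v$ in one connected family, with $v\neq0$. That example is harmless when it is built on a projective manifold, since the blow-down deforms. But if such cycles meet the indeterminacy locus of $X\dashrightarrow\Yb$, we have no argument for the compactness of $F$ in Step 3. We leave this case open.
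\end{rem}

\end{document}
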